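# Torus fibrations, B-fields, and mirror symmetry for hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Duality for torsors and gerbes

Donagi and Pantev [DP] proved that the Fourier–Mukai transform of an elliptic surface exchanges two ways of twisting it. The torsor $X_\beta$ with the gerbe $\alpha$ is derived equivalent to the torsor $X_\alpha$ with the gerbe $-\beta$. They proposed the same picture for the special Lagrangian fibrations of Strominger, Yau and Zaslow [SYZ], with B-fields in place of gerbes. Their proposal has three parts.

**Conjecture** [DP, Conjecture 5.1].

- *Near a large complex structure and large volume limit, the Calabi–Yau moduli space has a real slice $\mathcal M_{\mathbb R}$ along which mirror pairs $X,X'$ carry dual special Lagrangian fibrations.*
- *A B-field $\beta$ on $X'$ deforms $X$ to a Calabi–Yau manifold $X_\beta$. It is again fibered by special Lagrangian tori, with the same Jacobian as $X$ but usually with no section.*
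- *Mirror symmetry exchanges the twisting class and the B-field.*

Gross had made a closely related conjecture [G, Conjecture 6.6]. We study these statements for compact hyperkähler manifolds of any dimension and any deformation type with $b_2\ge5$. We work with the actual Ricci-flat metrics and allow arbitrary singular fibers.

### 1.2 Earlier work

Gross [G] and Hitchin [H] explained the role of the B-field for semi-flat metrics, and [G] treats K3 surfaces completely. Hausel and Thaddeus [HT] found the exchange of torsors and gerbes on the smooth fibers of Hitchin systems.

For compact hyperkähler manifolds, Verbitsky [V1] proved a Hodge-theoretic mirror theorem that involves no fibration. Gross, Tosatti and Zhang [GTZ] discussed an SYZ version under several assumptions. Both extend the period description of K3 mirror symmetry in [AM]. The existence of the fibrations was recently proved by Engel and Mauri [EM] and in [O1].

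Holomorphic Tate–Shafarevich twists of Lagrangian fibrations were studied in [Mar, V2, AR], and their Kähler property in [SV, A]. The identity component of that group of twists is a quotient of $\mathbb C$, and it does not act on metrics. The conjecture calls for a compact torus of dimension $b_2-2$ acting on Ricci-flat metrics. We construct this action and compute it.

### 1.3 Main results

Let $X=(M;\omega_1,\omega_2,\omega_3)$ be a compact hyperkähler manifold with holonomy $Sp(n)$, complex structures $I_1,I_2,I_3$, and $b_2\ge 5$. We regard it as the Calabi–Yau manifold $(M,I_1)$ with Kähler form $\omega_1$ and volume form $\Omega=(\omega_3-i\omega_2)^n$. Put $Y=(M,I_3)$ and $\sigma=\omega_1+i\omega_2$.

The fibers of a holomorphic Lagrangian fibration $\pi:Y\to B$ are special Lagrangian in $X$. We call such a map an *SYZ fibration* of $X$. Let $f$ be the primitive integral class on the ray pulled back from an ample class on $B$. Write $q$ and $(\ ,\ )$ for the Beauville–Bogomolov form, and set
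$$r(X)=q(\omega_3)/(\omega_3,f)^2 .$$
This number is large when the fibers are small compared with the base.

Let $\Lambda$ be the sheaf of periods of $\pi$, and let $\mathbb T=\Lambda_{\mathbb R}/\Lambda$ be the sheaf of flat translations (section 2.2). Regluing $Y$ by a class $\beta\in H^1(B,\mathbb T)$ gives a complex manifold $Y_\beta\to B$.

**Theorem A.** *There is a constant $r_0$, depending only on the holomorphic fibration $Y\to B$, such that the following holds if $r(X)>r_0$. For every $\beta\in H^1(B,\mathbb T)$, the manifold $Y_\beta$ has a unique hyperkähler structure $X_\beta$ which locally over $B$ has the form*
$$(\omega_1,\ \omega_2,\ \omega_3+dd^c\varphi).$$
*Its holonomy is $Sp(n)$. The map $X_\beta\to B$ is an SYZ fibration with the same singular fibers, the same Jacobian, the same two affine structures and the same McLean metric as $X\to B$.*

*For $\beta$ in the identity component one can take $r_0=C$, where $C$ depends only on the deformation type.*

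The constant $C$ is the Amerik–Verbitsky bound for MBM classes, recalled in section 2.1. The group $H^1(B,\mathbb T)$ is not assumed connected, so discrete twists are included.

Now fix a primitive isotropic class $f\in H^2(M,\mathbb Z)$ and a rational isotropic class $e$ with $(e,f)=1$. Put
$$V=\langle e,f\rangle^\perp\cong f^\perp/\mathbb Rf\qquad\text{(real coefficients).}$$
In one deformation component, let $\mathcal M$ be the set of isotopy classes of hyperkähler triples such that
$$(f,\omega_1)=(f,\omega_2)=0,\qquad (f,\omega_3)=1,\qquad q(\omega_i)>C,$$
and such that no MBM class is orthogonal to all of $f,\omega_1,\omega_2$. The last condition removes a locally finite union of walls of codimension two. Let $\mathcal M_{\mathbb R}\subset\mathcal M$ be the locus where $[\omega_3]\in\langle e,f\rangle$.

**Theorem B.** *Every $X\in\mathcal M$ has an SYZ fibration with class $f$, and $H^1(B,\Lambda_{\mathbb R})\cong V$ canonically. Twisting gives a bijection*
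$$\mathcal M_{\mathbb R}\times V\longrightarrow\mathcal M,\qquad (X,\beta)\longmapsto X_\beta .$$
*The period point of the Calabi–Yau manifold $X_\beta$ is $e+\beta-i[\omega_2]$ modulo $f$. Up to isomorphism, $X_\beta$ depends only on the image of $\beta$ in a compact torus of dimension $b_2-2$. For $\beta$ outside a countable union of affine hyperplanes, $X_\beta\to B$ has no Lagrangian section.*

For $X\in\mathcal M_{\mathbb R}$ put $X'=(M;-\omega_2,\omega_1,\omega_3)\in\mathcal M_{\mathbb R}$. For $\alpha,\beta\in V$ put
$$T_\beta(\alpha)=\alpha-\tfrac12(\alpha,\beta)f .$$
A point of $\mathcal M$, together with a real B-field that is trivial on the fibers, can be written uniquely as $(X_\beta,\,T_\beta(\alpha)+cf)$ with $c\in\mathbb R$.

A Calabi–Yau manifold with Kähler class $\omega$ and B-field $\mathbf b$ has two filtrations on $H^*(M,\mathbb C)$:
$$F_A^k=\exp(\mathbf b+i\omega)\bigoplus_{j\le 2n-k}H^j,\qquad F_B^k=\exp(\mathbf b)\bigoplus_{a-b\ge k}H^{a,b}.$$
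These are the Hodge filtrations of the A-model and the B-model. The first needs no quantum corrections, because the Gromov–Witten invariants of a hyperkähler manifold vanish in nonzero degree.

**Theorem C.** *Consider the two pairs*
$$\big(X_\beta,\ T_\beta(\alpha)+cf\big)\qquad\text{and}\qquad\big(X'_{-\alpha},\ T_{-\alpha}(\beta)+cf\big).$$

1. *The polarization of the fibers gives an isogeny from the Jacobian of either fibration to the dual of the other. Up to constant factors, it exchanges the symplectic and complex affine structures.*
2. *There is an automorphism $\mu$ of the vector space $H^*(M,\mathbb Q)$, independent of $X,\alpha,\beta,c$, which takes $F_A$ and $F_B$ of the first pair to $F_B$ and $F_A$ of the second.*

The isogeny is an isomorphism when the polarization is principal. This is always so for the types $K3^{[n]}$ and OG10 [W, MO].

### 1.4 Scope

These results fall short of the full conjecture, since they say nothing about holonomy $SU(m)$ with $m\ge3$. Mirror symmetry is proved for fibrations and for variations of Hodge structure, and not for categories of branes. For a non-principal polarization, $X'$ is dual to $X$ only up to isogeny. Finally, $\mathcal M_{\mathbb R}$ is defined by periods, and we do not claim that its members have sections.

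Section 2 collects background and computes the Lie algebra of $H^1(B,\mathbb T)$. Theorems A, B and C are proved in sections 3, 4 and 5.

## 2. Lagrangian fibrations and the flat Tate–Shafarevich group

### 2.1 Hyperkähler manifolds

We use the following known results.

**(F1)** [Be, Hu] One has $\int a^{2n}=c_M\,q(a)^n$ for a constant $c_M>0$. The classes of a hyperkähler triple are orthogonal and have equal squares. Conversely, let $(Y,\sigma)$ be irreducible symplectic, and let $\kappa$ be a Kähler class with $q(\kappa)=q(\operatorname{Re}\sigma)$. Then a unique form in $\kappa$ completes $(\operatorname{Re}\sigma,\operatorname{Im}\sigma)$ to a hyperkähler triple.

**(F2)** [AV1, AV3] There is a deformation invariant set of primitive integral classes $\delta$, called MBM classes, which satisfy $-C\le q(\delta)<0$ for a constant $C>0$. The Kähler cone is a connected component of the complement, in the positive cone, of the hyperplanes $\delta^\perp$ with $\delta$ an MBM class of type $(1,1)$.

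**(F3)** [AV2, L] Within a deformation component, a hyperkähler triple is determined up to isotopy by its three classes. The triples of classes that occur are the suitably oriented orthogonal triples of equal positive square that are orthogonal to no MBM class.

**(F4)** [EM, O1] A nonzero nef isotropic line bundle is semiample and defines a Lagrangian fibration.

**(F5)** Let $\pi:Y\to B$ be a Lagrangian fibration with normal base. Then $B\cong\mathbb P^n$ [O2]. Every component of every fiber is Lagrangian, and $R^i\pi_*\mathcal O_Y\cong\Omega^i_B$ [M1, M2]. The restriction of $H^2(M,\mathbb Q)$ to a smooth fiber has kernel $f^\perp$ [Og].

Parts of (F5) are stated in the sources for projective $Y$. The general case follows by passing to a degenerate twistor deformation. All such deformations are Kähler [SV], some are projective, and they keep $B$, the underlying map $\pi$ and the fibers.

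**Lemma 2.1.** *Let $f$ be an integral isotropic $(1,1)$-class. Let $\kappa$ be a real $(1,1)$-class in the positive cone, with $(\kappa,f)>0$ and $q(\kappa)>C(\kappa,f)^2$. If $\delta$ is an MBM class of type $(1,1)$ and $(\delta,f)>0$, then $(\delta,\kappa)>0$.*

*Consequently, if one class on the ray $\kappa+\mathbb R_{\ge0}f$ is Kähler, then all are.*

**Proof.** Scale $\kappa$ so that $(\kappa,f)=1$, and put $a=(\delta,f)\ge1$. Write $\delta=a\kappa+bf+\delta'$ with $\delta'\perp\kappa,f$. Then $q(\delta')\le0$, and so
$$-C\le q(\delta)\le a^2q(\kappa)+2ab=2a(\delta,\kappa)-a^2q(\kappa).$$
Hence $(\delta,\kappa)>0$. Every MBM class of type $(1,1)$ therefore has constant sign along the ray, and (F2) applies. $\square$

### 2.2 Flat translations

Let $B^o\subset B$ be the set of regular values of $\pi$. For $U\subset B$ open, write $Y_U=\pi^{-1}(U)$ and $U^o=U\cap B^o$.

A smooth $(1,0)$-form $s$ on $U$ defines a real vector field $v_s$ on $Y_U$ by $\iota_{v_s}\sigma=\pi^*s$. This field is vertical, hence complete. Its time-one flow $\tau_s$ acts on each smooth fiber by a translation. We have
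$$\tau_{s+s'}=\tau_s\tau_{s'},\qquad \tau_s^*\sigma=\sigma+\pi^*ds. \tag{2.1}$$
The first identity holds over $U^o$ and extends by continuity. The second follows from Cartan's formula.

Let $\Lambda\subset\Omega^1_B$ be the sheaf of holomorphic $s$ with $\tau_s=\mathrm{id}$. Its sections are closed, by (2.1), and each generates a holomorphic circle action. Over $B^o$ it is the local system of the groups $H_1(F,\mathbb Z)$, where $F$ is the fiber. Thus $\Lambda_{\mathbb R}=\Lambda\otimes\mathbb R$ embeds in $\Omega_B^1$. The quotient $\mathbb T=\Lambda_{\mathbb R}/\Lambda$ acts on $Y$ locally over $B$, singular fibers included, by biholomorphisms preserving $\sigma$.

For a smooth fiber $F$, let $\omega_F$ be the translation invariant form cohomologous to $\omega_3|_F$. The next lemma is a form of a result of Abasheva and Rogov [AR]. We include a proof because we need the explicit map.

**Lemma 2.2.** *There is a unique isomorphism $\Lambda_{\mathbb R}\cong R^1\pi_*\mathbb R$ which on smooth fibers is $s\mapsto[\iota_{v_s}\omega_F]$.*

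**Proof.** Let $U$ be a ball. Suppose first that $\theta\in H^1(Y_U,\mathbb R)$ vanishes on the smooth fibers. Then $\theta=\pi^*a$ over $U^o$. A nonzero multiple of $a$ is the restriction of $\pi_*(\theta\,\omega_3^n)\in H^1(U,\mathbb R)=0$. Since $H^1(Y_U)\to H^1(Y_{U^o})$ is injective, $\theta=0$. So sections of $R^1\pi_*\mathbb R$ are determined on the smooth fibers.

For $s\in\Lambda(U)$, average $\omega_3$ over the circle action of $s$ and contract with $v_s$. This gives a closed 1-form on $Y_U$ whose class on $F$ is $[\iota_{v_s}\omega_F]$. The map is therefore defined and injective.

For surjectivity, let $\theta$ be a closed real 1-form on $Y_U$ with rational class. The current
$$\lambda=\pi_*(\sigma\wedge\theta\wedge\omega_3^{n-1})$$
is closed and of type $(1,0)$, so it is a holomorphic 1-form on $U$. Over $U^o$, write $[\theta|_F]=[\iota_{v_s}\omega_F]$ with $s\in\Lambda_{\mathbb R}(U^o)$. Let $\xi$ be a tangent vector to $U^o$, lifted along $F$. Since $\sigma|_F=0$,
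$$\lambda(\xi)=\int_F\iota_\xi\sigma\wedge\iota_{v_s}\omega_F\wedge\omega_F^{n-1}=-\frac{s(\xi)}{n}\int_F\omega_F^n .$$
So $s$ extends holomorphically to $U$. By (F5), $[\omega_F]$ is a real multiple of a rational class. Hence some nonzero real multiple of $s$ has trivial time-one flow over $U^o$, and then over $U$ by continuity. Thus $s\in\Lambda(U)\otimes\mathbb R$. $\square$

The sheaf $\Lambda$ consists of those sections of $\Lambda_{\mathbb R}$ that are integral over $B^o$, so it is constructible. Therefore $H^1(B,\mathbb T)$ is a compact abelian Lie group. Its Lie algebra is $H^1(B,\Lambda_{\mathbb R})$, and its group of components is $H^2(B,\Lambda)_{\rm tors}$.

Let $L\subset f^\perp$ be the space of classes in $H^2(M,\mathbb R)$ that vanish on every fiber. Since $H^3(B,\mathbb R)=0$, the Leray spectral sequence gives
$$L/\mathbb Rf\ \cong\ H^1(B,R^1\pi_*\mathbb R)\ \cong\ H^1(B,\Lambda_{\mathbb R}). \tag{2.2}$$
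Explicitly, a closed form equal to $d\gamma_i$ on $Y_{U_i}$ goes to the cocycle $[\gamma_j-\gamma_i]$.

### 2.3 The Jacobian and the affine structures

For $\xi\in T_bB^o$ and $k=1,2$, put $a_k(\xi)=[\iota_\xi\omega_k|_F]\in H^1(F,\mathbb R)$. Since $\omega_2|_F=0$, the two period maps of the special Lagrangian fibration are
$$[\iota_\xi\omega_1|_F]=a_1(\xi),\qquad[\iota_\xi\operatorname{Im}\Omega|_F]=-n\,a_2(\xi)\,[\omega_F]^{n-1}. \tag{2.3}$$
The first defines the symplectic affine structure and the *Jacobian*, which is the symplectic torus bundle $T^*B^o/H_1(F,\mathbb Z)$. The second defines the complex affine structure. Their cup product pairing is, up to sign, the McLean metric [G, H].

## 3. Twisting the Ricci-flat metric

Represent $\beta\in H^1(B,\mathbb T)$ by a cocycle $t_{ij}$ on a cover $\{U_i\}$. Glue the $Y_{U_i}$ by identifying $y$ in chart $i$ with $t_{ij}(y)$ in chart $j$. The result is a compact complex manifold $Y_\beta$ with a symplectic form $\sigma$ and a Lagrangian fibration $\pi_\beta$. The form $\omega_3$ does not glue. The main point is that its local Bott–Chern classes do.

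### 3.1 Bott–Chern classes

**Lemma 3.1.** *Let $U$ be a ball, $s\in\Lambda(U)\otimes\mathbb R$, and $\kappa$ a closed real $(1,1)$-form on $Y_U$. Then $\tau_s^*\kappa-\kappa$ is $dd^c$-exact.*

**Proof.** By composing translations, it suffices to treat $\tau_{ts}$ with $s\in\Lambda(U)$ and $t\in\mathbb R$. Put $v=v_s$, and let $\kappa_0$ be the average of $\kappa$ over the circle action. Then $\iota_v\kappa_0$ is closed.

Consider the real 1-form $\gamma=\iota_v(\kappa-\kappa_0)$. Its $(0,1)$-part is $\bar\partial$-closed, because $v^{1,0}$ is holomorphic. It therefore defines a class in
$$H^1(Y_U,\mathcal O)=H^0(U,R^1\pi_*\mathcal O).$$
On a smooth fiber, $\kappa$ and $\kappa_0$ have the same Dolbeault class, so this section vanishes on $U^o$. The sheaf $R^1\pi_*\mathcal O$ is locally free, so the section is zero.

Thus $\gamma=\bar\partial h+\partial\bar h$ for some function $h$, and
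$$\mathcal L_v\kappa=d\gamma=\partial\bar\partial(h-\bar h).$$
Integrating along the flow, which is holomorphic, proves the lemma. $\square$

**Proposition 3.2.** *There is a Kähler form on $Y_\beta$ which locally over $B$ equals $\omega_3+dd^c\varphi$. The Bott–Chern classes of the closed forms of this local shape make up one line, parallel to the pullback of a Fubini–Study form $\eta$.*

**Proof.** Let $\mathcal P$ denote the sheaf of real pluriharmonic functions. Then $H^1(\mathcal P)$ is the space of closed real $(1,1)$-forms modulo $dd^c$-exact ones.

We have $\pi_*\mathcal P_Y=\mathcal P_B$. Indeed, a pluriharmonic function is constant on fibers, so it descends to a continuous function that is pluriharmonic on $B^o$, and hence everywhere.

The sequence $0\to\mathbb R\to\mathcal O\to\mathcal P\to0$ on $B=\mathbb P^n$ gives $H^1(B,\mathcal P)=\mathbb R\eta$ and $H^2(B,\mathcal P)=0$. So the Leray spectral sequence gives an exact sequence
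$$0\to\mathbb R\eta\to H^1(Y_\beta,\mathcal P)\to H^0(B,R^1\pi_{\beta*}\mathcal P)\to0 .$$
By Lemma 3.1, $\mathbb T$ acts trivially on $R^1\pi_*\mathcal P$. Hence $R^1\pi_{\beta*}\mathcal P=R^1\pi_*\mathcal P$. The lifts of the section defined by $\omega_3$ form the required line.

Take a form $\kappa$ whose class lies on this line. After refining the cover, $\kappa=\omega^{(i)}+dd^c\varphi_i$ in chart $i$, where $\omega^{(i)}$ is the copy of $\omega_3$ in that chart. Let $\chi_i$ be a partition of unity pulled back from $B$, and put
$$\kappa'=\kappa-dd^c\sum\chi_i\varphi_i .$$
Each term of $\kappa'-\sum\chi_i\omega^{(i)}$ contains a derivative of some $\chi_i$, and so vanishes on $\ker d\pi_\beta$. Hence $\kappa'$ is positive on $\ker d\pi_\beta$ at every point, critical points included. By compactness, $\kappa'+k\pi_\beta^*\eta$ is positive for large $k$. $\square$

**Lemma 3.3.** *The manifold $Y_\beta$ is irreducible symplectic, and $b_2(Y_\beta)=b_2(Y)$.*

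**Proof.** Translations act trivially on the locally free sheaves $R^i\pi_*\mathcal O$, because they do so over $B^o$. Hence $R^i\pi_{\beta*}\mathcal O\cong\Omega^i_B$. This gives $h^{0,2}(Y_\beta)=1$ and $\chi(\mathcal O_{Y_\beta})=n+1$.

Since $\chi(\mathcal O_{Y_\beta})\neq0$, the decomposition theorem [Be] shows that the universal cover is a compact product of irreducible symplectic manifolds. A deck transformation preserves $\sigma$, so it permutes the symplectic forms of the factors. Its holomorphic Lefschetz number is therefore positive, and it has a fixed point. So the deck group is trivial, and $h^{0,2}=1$ leaves a single factor.

The exact sequence in the proof of Proposition 3.2 shows that $h^{1,1}$ is unchanged. $\square$

### 3.2 The identity component

Let $\beta\in H^1(B,\Lambda_{\mathbb R})$ be represented by a cocycle $b_{ij}$, so that $t_{ij}=\tau_{b_{ij}}$. Write $b_{ij}=s_j-s_i$ with smooth $(1,0)$-forms $s_i$. The maps $\tau_{s_i}$ glue to a diffeomorphism $\Phi:M\to Y_\beta$ over $B$, well defined up to isotopy. By (2.1),
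$$\Phi^*\sigma=\sigma+\pi^*ds_i, \tag{3.1}$$
where the $ds_i$ glue to a closed 2-form on $B$.

Scaling $\beta$ shows that $Y_\beta$ is a deformation of $Y$ through Kähler manifolds. The same argument applies with any twist in place of $Y$. So the deformation type of $Y_\beta$, together with the class $\pi_\beta^*[\eta]$, depends only on the component of $\beta$ in $H^1(B,\mathbb T)$.

### 3.3 Proof of Theorem A

All classes on the line of Proposition 3.2 have the same positive pairing with the isotropic class $\pi_\beta^*[\eta]$. So exactly one of them, say $\kappa$, satisfies $q(\kappa)=q(\omega_1)$ on $Y_\beta$. By (F1), the structure $X_\beta$ is unique, and it exists as soon as $\kappa$ is Kähler.

The integrals $\int\omega_1^{2n}$ and $\int\kappa^n\,\pi_\beta^*\eta^n$ do not depend on $\beta$. The first can be computed locally over $B$, and the second is determined by the volume of a fiber. The Fujiki relation then shows that on $Y_\beta$
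$$q(\kappa)/(\kappa,f)^2=\rho\cdot r(X).$$
Here $\rho>0$ depends only on the Fujiki constants and on the divisibilities of the pulled back hyperplane classes. In particular it depends only on the component of $\beta$, and it equals $1$ on the identity component.

There are finitely many components. Choose $r_0$ so that on each of them $\rho r_0$ is at least the corresponding constant of (F2). Since $\kappa+kf$ is Kähler for large $k$, Lemma 2.1 shows that $\kappa$ is Kähler.

Finally, the gluing maps act trivially on the homology of smooth fibers. The charts preserve $\omega_1$, $\omega_2$ and $[\omega_F]$. So $X$ and $X_\beta$ have the same period maps (2.3), which gives the remaining assertions. $\square$

## 4. The moduli space

In this section we normalize $(\omega_3,f)=1$ and assume $r(X)>C$. For $\beta\in f^\perp$, the Eichler transvection
$$E_\beta(z)=z+(z,f)\beta-(z,\beta)f-\tfrac12q(\beta)(z,f)f$$
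is an isometry that depends only on $\beta$ modulo $f$.

### 4.1 The periods of a twist

**Proposition 4.1.** *Let $\beta\in H^1(B,\Lambda_{\mathbb R})$, viewed in $L/\mathbb Rf$ by (2.2). Under $\Phi$, the classes of the triple $X_\beta$ are $E_\beta[\omega_1]$, $E_\beta[\omega_2]$, $E_\beta[\omega_3]$.*

**Proof.** By (3.1), the first two classes change by multiples of $f$. Over $U_i$, the third form is
$$\tau_{s_i}^*(\omega_3+dd^c\varphi_i)=\omega_3+d\gamma_i,\qquad \gamma_i=\int_0^1\tau_{ts_i}^*\,\iota_{v_{s_i}}\omega_3\,dt+\tau_{s_i}^*d^c\varphi_i .$$
So the third class changes by an element of $L$, whose image under (2.2) is the cocycle $[\gamma_j-\gamma_i]$.

Restrict to a smooth fiber $F$ and average over all translations of $F$. This does not change the class of the closed form $\gamma_j-\gamma_i$. The term $\tau_{s_i}^*d^c\varphi_i$ averages to $d^c$ of a constant, so the average of $\gamma_i|_F$ is $\iota_{v_{s_i}}\omega_F$. Hence
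$$[\gamma_j-\gamma_i]|_F=[\iota_{v_{b_{ij}}}\omega_F].$$
By Lemma 2.2, the third class changes by $\beta$ modulo $f$.

The three classes are now known to equal $E_\beta[\omega_k]+t_kf$ for some real $t_k$. Orthogonality of the third to the first two forces $t_1=t_2=0$. Equality of the squares then forces $t_3=0$. $\square$

**Lemma 4.2.** *If no MBM class is orthogonal to all of $f,\omega_1,\omega_2$, then $L=f^\perp$.*

**Proof.** Let $Z$ be the disjoint union of projective resolutions of the components of a fiber. A class on $M$ vanishes on the fiber if and only if it vanishes on $Z$. This is [D, Proposition 8.2.7], applied to a projective degenerate twistor deformation of $Y$.

The classes $[\omega_1]$ and $[\omega_2]$ vanish on $Z$ by (F5). It remains to treat $u\in f^\perp\cap H^{1,1}(Y,\mathbb R)$.

Fix $t\in\mathbb R$. For large $k$, every class on the segment from $[\omega_3]+kf$ to $[\omega_3]+tu+kf$ satisfies the hypothesis of Lemma 2.1. No MBM class of type $(1,1)$ is orthogonal to $f$, so the segment meets no wall and consists of Kähler classes.

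Thus $([\omega_3]+tu)|_Z$ is nef for every real $t$. Both $u|_Z$ and $-u|_Z$ are then nef, and so $u|_Z=0$. $\square$

### 4.2 Proof of Theorem B

Let $X\in\mathcal M$. The class $f$ has type $(1,1)$ on $Y$. By Lemma 2.1 all the classes $[\omega_3]+kf$ with $k\ge0$ are Kähler, so $f$ is nef. Now (F4) gives the fibration. Lemma 4.2 and (2.2) give $H^1(B,\Lambda_{\mathbb R})\cong V$.

By Theorem A and Proposition 4.1, $X_\beta$ exists for every $\beta\in V$, and its classes are obtained by applying $E_\beta$. The conditions defining $\mathcal M$ are invariant under $E_\beta$, so $X_\beta\in\mathcal M$. By (F3), this defines an action of $V$ on $\mathcal M$.

Write $[\omega_3]\equiv e+\beta_0$ modulo $f$, with $\beta_0\in V$. Twisting by $\beta$ replaces $\beta_0$ by $\beta_0+\beta$, and $\mathcal M_{\mathbb R}$ is the locus $\beta_0=0$. This proves the bijection.

A point of $\mathcal M_{\mathbb R}$ has classes
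$$\Big(x,\ y,\ e+\tfrac R2f\Big),\qquad x,y\in V,\quad(x,y)=0,\quad q(x)=q(y)=R>C. \tag{4.1}$$
By (F3) and the inequality in the proof of Lemma 2.1, every suitably oriented pair $(x,y)$ off the excluded walls occurs. The walls are locally finite, because $q$ is negative definite on $\langle x,y\rangle^\perp\subset V$ and MBM classes have bounded square.

The period point of $X_\beta$ is
$$E_\beta[\omega_3-i\omega_2]\equiv e+\beta-iy\pmod f .$$
The isomorphism class of $X_\beta$ depends only on the image of $\beta$ in $H^1(B,\mathbb T)$, whose identity component is a torus of dimension $\dim V=b_2-2$.

Finally, suppose $X_\beta\to B$ has a Lagrangian section. The image of a line in $B$ is a class $\ell\in H_2(M,\mathbb Z)$ with $f\cdot\ell\ne0$ and $(x-(x,\beta)f)\cdot\ell=0$. This confines $(x,\beta)$ to a countable set. $\square$

## 5. Duality

### 5.1 The fibrations

By Theorem A, it suffices to prove part 1 of Theorem C for $X$ and $X'$. They have the same underlying fibration, and the same sheaf $\mathbb T$ of translations.

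By (F5), $[\omega_F]$ is a positive multiple of a primitive polarization. That polarization gives an isogeny from the torus $H_1(F,\mathbb R/\mathbb Z)$ to its dual $H^1(F,\mathbb R/\mathbb Z)$. On real cohomology it is, up to a constant, the inverse of the Lefschetz isomorphism
$$[\omega_F]^{n-1}:H^1(F,\mathbb R)\to H^{2n-1}(F,\mathbb R)=H_1(F,\mathbb R).$$
Use this isomorphism to identify the two spaces. By (2.3), the symplectic and complex period maps are $(a_1,\,-na_2)$ for $X$ and $(-a_2,\,-na_1)$ for $X'$. They are exchanged up to constant factors, which proves part 1.

Under (2.2), the B-fields of the two pairs have classes $\alpha$ and $\beta$, while their twisting classes are $\beta$ and $-\alpha$. This is the exchange predicted in [DP]. It remains to show that it agrees with mirror symmetry of Hodge structures.

### 5.2 The filtrations

Let $\widetilde H=H^2(M,\mathbb Q)\oplus\langle e_0,g\rangle$, where the second summand is a hyperbolic plane with isotropic basis $e_0,g$ and $(e_0,g)=1$. Put
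$$N_{a,b}(z)=(z,a)b-(z,b)a .$$
By [V1, LL] (see [T] for the rational form), $\mathfrak{so}(\widetilde H)$ acts on $H^*(M,\mathbb Q)$ with the following properties.

- For $u\in H^2$, the element $N_{g,u}$ acts by cup product with $u$.
- The element with eigenvalues $2,-2$ on $e_0,g$, and $0$ on $H^2$, acts on $H^j$ by $2n-j$.
- Let $w$ be the class of a holomorphic symplectic form. The element with eigenvalues $2,-2$ on $w,\bar w$, and $0$ on their orthogonal complement, acts on $H^{a,b}$ by $a-b$.

Let $w\in\widetilde H_{\mathbb C}$ be any nonzero isotropic vector. Choose an isotropic $w'$ with $(w,w')\ne0$, and take the element with eigenvalues $2,-2$ on $w,w'$ and $0$ on their orthogonal complement. Let $F^k(w)\subset H^*(M,\mathbb C)$ be the sum of its eigenspaces with eigenvalue at least $k$.

This filtration depends only on the line $\mathbb Cw$. Indeed, two choices of the line $\mathbb Cw'$ differ by some $\exp N_{w,u}$ with $u\perp w,w'$, and $N_{w,u}$ raises eigenvalues. The construction is equivariant under the spin group.

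For a hyperkähler triple with B-field $\mathbf b$, the properties above give $F_A=F(w_A)$ and $F_B=F(w_B)$, where
$$w_A=\exp(N_{g,\mathbf b+i\omega_1})\,e_0,\qquad w_B=\exp(N_{g,\mathbf b})\,[\omega_2+i\omega_3].$$

### 5.3 Proof of Theorem C, part 2

Define
$$\mu=\exp(N_{e,g})\exp(N_{f,e_0})\exp(N_{e,g}).$$
This is a product of rational unipotent elements, so it acts on both $\widetilde H$ and $H^*(M,\mathbb Q)$. On $\widetilde H$ it fixes $V$, and direct evaluation gives
$$f\mapsto g,\qquad g\mapsto-f,\qquad e\mapsto e_0,\qquad e_0\mapsto-e .$$

Let $X$ have classes (4.1), and put $u=e+\frac R2f$ and $v=e_0+\frac R2g$. Then $\mu u=v$ and $\mu v=-u$. With zero B-field,
$$w_A(X)=v+ix,\quad w_B(X)=y+iu,\qquad w_A(X')=v-iy,\quad w_B(X')=x+iu .$$
Therefore
$$\mu\,w_A(X)=i\,w_B(X'),\qquad\mu\,w_B(X)=i\,w_A(X'). \tag{5.1}$$

Now let $\mathbf b=T_\beta(\alpha)+cf$. By Proposition 4.1, the vectors $w_A,w_B$ of the pair $(X_\beta,\mathbf b)$ are obtained from those of $X$ by applying $\exp(N_{g,\mathbf b})E_\beta$, where $E_\beta=\exp N_{f,\beta}$. We have
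$$[N_{g,\alpha},N_{f,\beta}]=(\alpha,\beta)\,N_{g,f}, \tag{5.2}$$
and $N_{g,f}$ commutes with $N_{g,\alpha}$ and $N_{f,\beta}$. The Baker–Campbell–Hausdorff formula and the definition of $T_\beta(\alpha)$ give
$$\exp(N_{g,\mathbf b})E_\beta=G(\alpha,\beta,c),\qquad G(\alpha,\beta,c):=\exp\big(N_{g,\alpha}+N_{f,\beta}+cN_{g,f}\big).$$

Conjugation by $\mu$ sends $N_{a,b}$ to $N_{\mu a,\mu b}$. Hence
$$\mu\,G(\alpha,\beta,c)\,\mu^{-1}=G(\beta,-\alpha,c).$$
The right hand side is the operator that produces the vectors of $(X'_{-\alpha},\,T_{-\alpha}(\beta)+cf)$ from those of $X'$.

Together with (5.1), this shows that $\mu$ takes the lines $\mathbb Cw_A$ and $\mathbb Cw_B$ of the first pair to the lines $\mathbb Cw_B$ and $\mathbb Cw_A$ of the second. It therefore exchanges the filtrations. $\square$

**Remark 5.1.** By (5.2), twisting and adding a B-field commute only up to the B-field $(\alpha,\beta)f$, which is pulled back from the base. So they generate a Heisenberg group, which refines the product of two tori proposed in [DP]. The pairing $(\alpha,\beta)$ is a flat analogue of the pairing that defines complementary classes in [DP, section 2.3]. When it vanishes, $T_\beta(\alpha)=\alpha$.
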